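# Failure of every random matrix ensemble of extensive entropy to describe semiclassical energy spreading

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantized chaotic system is perturbed, suddenly or by driving, and its energy distribution starts to spread. Kottos and Cohen found numerically that the spreading comes out wrong once the signs of the perturbation matrix are randomized. We prove this, and we prove that correlations between the matrix elements cannot repair the random-matrix description. Any ensemble that gives the classical spreading beyond the perturbative regime has, as $\hbar\to0$, vanishing entropy per element of the band. This limit on the amount of randomness is optimal.

---

Take a bounded system with $d\ge2$ freedoms and a chaotic Hamiltonian $\mathcal H_0(Q,P)$, and add a term $\delta x\,f(t)F(Q)$ for $t>0$. A sudden change corresponds to $f=1$, a ramp to $f=t$, and periodic driving to a sinusoidal $f$. In the eigenbasis of $\mathcal H_0$,

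$$\mathcal H=\mathbf E_0+\delta x\,f(t)\,B .\tag{1}$$

The matrix $B$ is banded, with a profile fixed by the classical power spectrum of $F$ [1]. Its bandwidth is of order $b=\hbar/\Delta\propto\hbar^{1-d}$, where $\Delta$ is the mean level spacing. An $N\times N$ block therefore has of order $Nb$ significant elements. Random matrix theory (RMT), following Wigner [2], replaces them by random numbers.

For $\delta x\ll\hbar$ the energy spreading depends only on the band profile, and the replacement is harmless. For larger $\delta x$, Wigner's model shows a diffusive stage with no classical counterpart [3]. Kottos and Cohen [4] compared a physical Hamiltonian with its effective banded random matrix (EBRM) model, in which the off-diagonal elements of the exact $B$ receive independent random signs. In their simulations only the physical Hamiltonian approached the classical result as $\hbar\to0$. Similar conclusions were reached for driven systems [5–7], and Elyutin and Rubtsov traced the difference to correlated signs [7]. These studies are numerical or heuristic, and their ensembles have independent elements.

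It is now understood that correlations between matrix elements control out-of-time-order correlators [8,9], and ensembles that incorporate such correlations have been constructed [10]. One might therefore expect that the failure seen in [4] can be cured by a better ensemble.

In this Letter we prove that it cannot, unless the ensemble has only $o(1)$ bits of randomness per element of the band. No independence, Gaussianity or invariance is assumed. The result holds for sudden changes and for driving, both at $\delta x\sim\hbar$ and at fixed $\delta x$. For the Hamiltonian of [4] we also prove, without any ergodic hypothesis, that the EBRM model gives the classical spreading if and only if $\delta x/\hbar\to0$.

We take $\mathcal H_0=\frac12P^2+V(Q)$, where $V$ is a confining polynomial and $F$ is a non-constant polynomial. The two-dimensional well (2DW) of [4] is

$$V=\tfrac12(Q_1^2+Q_2^2)+Q_1^2Q_2^2,\qquad F=Q_1^2Q_2^2 .\tag{2}$$

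We keep the $N\propto\hbar^{-d}$ levels in a fixed energy window that contains no critical value of $V$. Let $C(\tau)=\langle F(0)F(\tau)\rangle_{\rm cl}$ be the classical correlation function, averaged over the corresponding phase-space shell. Put $v^2=-C''(0)>0$.

Write $\Omega=\mathbf E_0/\hbar={\rm diag}(\omega_n)$ and $X(t)=e^{i\Omega t}Xe^{-i\Omega t}$. Derivatives are denoted by $X'=i[\Omega,X]$ and $X^{(k)}$. With ${\rm tr}=N^{-1}{\rm Tr}$, and $\mathbb E$ for the ensemble average, define

$$|X|_p=({\rm tr}|X|^p)^{1/p},\qquad \|X\|_p=(\mathbb E\,{\rm tr}|X|^p)^{1/p},\qquad \langle X,Y\rangle=\mathbb E\,{\rm tr}X^\dagger Y .$$

The index $p=2$ is omitted. These norms obey Hölder's inequality. Positive constants $K,c$ do not depend on $\hbar$, and limits refer to $\hbar\to0$.

By a *model* we mean any family of random Hermitian matrices $B$, one for each $\hbar$, such that

$$\langle B',B'(t)\rangle\to-C''(t)\ \text{ for all }t,\qquad \sup_\hbar\|B^{(k)}\|_p<\infty\ \text{ for all }k\ge0,\ p<\infty .\tag{3}$$

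The first condition says that the band profile is right. The second says that the matrix is banded and has bounded moments.

The exact matrix $B_{\rm ex}$ is a model. Standard semiclassical analysis (the functional calculus, Egorov's theorem and Weyl's law [11]) shows that each $B_{\rm ex}^{(k)}$ has bounded operator norm, and that

$${\rm tr}\prod_iB_{\rm ex}^{(k_i)}(t_i)\to\Big\langle\prod_iF^{(k_i)}(t_i)\Big\rangle_{\rm cl}.\tag{4}$$

The EBRM matrix is also a model. Its profile is that of $B_{\rm ex}$. By the matrix Khintchine inequality [12], the $p$-norm of the off-diagonal part of $B^{(k)}$ is at most $K_p$ times the largest Euclidean length of a row, and this length is bounded.

The initial state is a uniformly chosen eigenstate of $\mathcal H_0$ in the window. With $U(t)$ the propagator of (1), the spreading is

$$\delta E(t)^2=\mathbb E\,\frac1N\sum_{nm}(E_n-E_m)^2|U_{nm}(t)|^2\equiv\delta x^2\,S(t).$$

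Classically $d\mathcal H_0/dt=-\delta x\,f\,\dot F$. For $\delta x\to0$ this gives

$$S_{\rm cl}(t)=-\int_0^t\!\!\int_0^tf(s)f(s')\,C''(s-s')\,ds\,ds',\tag{5}$$

which is $2[C(0)-C(t)]$ for a sudden change. We assume that $f$ is bounded on finite intervals and positive on some interval $(0,t_0)$, and we put $\Phi(t)=\int_0^tf$. For any bounded $\delta x$ the classical spreading then begins ballistically:

$$\delta E_{\rm cl}(t)^2=\delta x^2\,v^2\,\Phi(t)^2\,[1+O(t)].\tag{6}$$

The quantum regimes are distinguished by $\lambda=\delta x/\hbar$. We call a model *correct at $\lambda$* if, at this fixed $\lambda$, $S(t)\to S_{\rm cl}(t)$ for all sufficiently small $t$. Our first result is that correctness is decided by the single number

$$\kappa=\|[B,B']\| .$$

**Theorem 1.** *Consider any model.*

*(a) If $\kappa\to0$, then $\|[B,B(t)]\|\to0$ for every $t$, and $S(t)\to S_{\rm cl}(t)$ for every $\lambda$ and $t$.*

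*(b) If $\kappa\to\kappa_0>0$ along some sequence of $\hbar$, the model is correct at no more than one $\lambda\neq0$.*

*(c) Along such a sequence let $|\delta x|/\hbar\to\infty$, for example with $\delta x$ fixed. Put $L=\sup_\hbar\|[B,[B,B']]\|$. Then for $t<t_0$*

$$\limsup S(t)\le\Big(v^2-\frac{5\kappa_0^4}{8L^2}\Big)\Phi(t)^2 .\tag{7}$$

Thus in case (c) the ballistic velocity is smaller than the classical one in (6) by a factor that does not tend to one.

The second result says how little randomness is compatible with $\kappa\to0$. It requires that the levels do not cluster. Let $\mathcal P(w)$ be the number of ordered pairs with $|\omega_n-\omega_m|\le w$. We assume

$$\limsup\ \mathcal P(w)/(Nb)\le Kw\qquad(0<w\le1).\tag{8}$$

This is obvious for equidistant levels, which may be used in Theorems 1 and 2. It holds for the true levels if periodic orbits have measure zero on the energy surfaces, as they do in a chaotic system. Indeed, by the sharp Weyl law [13], the number $n(E)$ of levels within $w\hbar$ of $E$ is then asymptotically at most $Kwb$, and it is $O(b)$ uniformly in $E$. Equation (8) follows from $\mathcal P(w)\le(w\hbar)^{-1}\int n(E)^2dE$.

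**Theorem 2.** *Assume (8). If $\kappa\to0$, there are non-random finite sets $\mathcal C$ of matrices such that*

$$\ln|\mathcal C|=o(Nb),\qquad \mathbb E\min_{Z\in\mathcal C}|B-Z|^2\to0 .\tag{9}$$

To apply this, collect the numbers $\sqrt b\,{\rm Re}B_{nm}$ at some $D\ge cNb$ positions above the diagonal into a vector $\mathbf x$. We say that a model has *extensive entropy* if, for some choice of positions, one of the following holds:

- The differential entropy of $\mathbf x$ is at least $-KD$.
- All $|x_i|\ge c$, and the joint Shannon entropy of their signs is at least $cD$.

The correlations are otherwise arbitrary. For example, one may multiply a Gaussian band weight by $e^{-Nb\,\mathcal V(B)}$, with any $\mathcal V\ge0$ of bounded Gaussian mean. By Jensen's inequality the relative entropy is $O(Nb)$, so the first condition holds. This includes the penalty $\mathcal V=g\,|[B,B']|^2$ for every finite $g>0$.

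**Corollary (main result).** *Assume (8). Every model of extensive entropy has $\liminf\kappa>0$. It is incorrect at all $\lambda\ne0$, with at most one exception. It has the wrong ballistic velocity whenever $|\delta x|/\hbar\to\infty$, and in particular at every fixed $\delta x\neq0$.*

The bound $o(Nb)$ cannot be replaced by any smaller order.

**Theorem 3.** *For any integers $\ell\ge2$ with $\ell=o(b)$, there is a model whose $S(t)$ differs from that of $B_{\rm ex}$ by $o(1)$, uniformly in $\delta x$, and for which the approximation in (9) requires $\ln|\mathcal C|\ge cN\ell$.*

For the model of [4] no assumption on the levels or on the sizes of individual elements is needed.

**Theorem 4.** *Suppose that the phase-space function $F^{(1)}F^{(4)}-F^{(2)}F^{(3)}$ is not identically zero. This is the case for the 2DW. Then the EBRM model has $\liminf\kappa>0$, and for bounded $\lambda$ and small $t$*

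$$S(t)=S_{\rm cl}(t)-\tfrac1{12}\lambda^2\Phi(t)^4\,[\kappa^2+O(t)]+o(1).\tag{10}$$

*For bounded $\delta x$, it reproduces the classical spreading if and only if $\delta x/\hbar\to0$.*

We begin the analysis with an exact expression for the spreading. We have $\delta E=\hbar\|U^\dagger\Omega U-\Omega\|$ and $\frac d{dt}U^\dagger\Omega U=-\lambda fU^\dagger B'U$. Hence

$$S(t)=\Big\|\int_0^tf(s)\,U(s)^\dagger B'U(s)\,ds\Big\|^2 .\tag{11}$$

Let $\tilde U_s=e^{i\Omega s}U(s)$. Define the isometry $\mathcal U(s',s)X=\tilde U_{s'}\tilde U_s^\dagger X\tilde U_s\tilde U_{s'}^\dagger$ and the self-adjoint map $A_uX=[B(u),X]$. Then

$$S(t)=2\int_{0<s'<s<t}f(s')f(s)\,\langle B'(s'),\mathcal U(s',s)B'(s)\rangle .$$

The equations of motion give

$$\mathcal U(s',s)=1+i\lambda\!\int_{s'}^s\!f(u)\,\mathcal U(s',u)A_u\,du,\qquad \mathcal U(s',u)=1+i\lambda\!\int_{s'}^u\!f(u')A_{u'}\,\mathcal U(u',u)\,du' .$$

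Inserting the second into the first, we obtain the identity

$$S=S_0+\lambda S_1-\lambda^2R_\lambda,\tag{12}$$

where

$$\begin{aligned}
S_0&=2\int_{s'<s}\langle B'(s'),B'(s)\rangle,\\
S_1&=2i\int_{s'<u<s}\langle B'(s'),[B(u),B'(s)]\rangle,\\
R_\lambda&=2\int_{s'<u'<u<s}\big\langle[B(u'),B'(s')],\ \mathcal U(u',u)[B(u),B'(s)]\big\rangle .
\end{aligned}$$

Every time variable runs over $(0,t)$ and carries a factor $f$. By (3), $S_0\to S_{\rm cl}$, while $S_1$ and $R_\lambda$ are bounded uniformly in $\lambda$. So every model gives (5) when $\lambda\to0$.

*Proof of Theorem 1(a).* The key point is that the first commutator controls all the others. Let $W_k=[B,B^{(k)}]$, so that $\|W_1\|=\kappa$. For $k\ge2$ we have $W_k=W_{k-1}'-[B',B^{(k-1)}]$. Take the inner product with $W_k$. In the first term, move the derivative to the left. In the second, use $\langle W_k,Y\rangle=\langle B^{(k)},[B,Y]\rangle$ and the Jacobi identity. This gives

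$$\|W_k\|^2=-\langle W_k',W_{k-1}\rangle-\big\langle B^{(k)},\,[W_1,B^{(k-1)}]+[B',W_{k-1}]\big\rangle\le K_k\big(\|W_1\|+\|W_{k-1}\|\big).\tag{13}$$

By induction, $\|W_k\|\to0$ for every $k$ [14].

The classical flow is analytic and the shell is compact, so $C$ is analytic at $0$. The positive measure $\mu$ with Fourier transform $-C''$ therefore has an exponential moment, and polynomials are dense in $L^2(\mu)$. Given $t$ and $\eta>0$, choose a polynomial $\sum_jc_j(i\omega)^j$ within $\eta$ of $e^{i\omega t}$ in that space.

By (3), the measures $\mathbb E\,N^{-1}\sum|B'_{nm}|^2\delta(\omega-\omega_n+\omega_m)$ converge weakly to $\mu$ and have bounded moments. Hence

$$\limsup\Big\|B'(t)-\sum_jc_jB^{(j+1)}\Big\|\le\eta .$$

It follows that $\limsup\|[B,B'(t)]\|_1\le K\eta$ for every $\eta$. Since $\|X\|\le\|X\|_1^{1/3}\|X\|_4^{2/3}$, we get $\|[B,B'(t)]\|\to0$. By dominated convergence, $\|[B,B(t)]\|$, $S_1$ and $R_\lambda$ all tend to zero. ∎

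*Proof of Theorem 1(b).* By (3), each commutator in $R_\lambda$ equals $W_1+O(t)$ in norm. Also $\|\mathcal U(u',u)W_1-W_1\|=O(|\lambda|t)$. The ordered integral of the four factors $f$ is $\Phi^4/24$. So for $t<t_0$, uniformly in $\hbar$,

$$R_\lambda=\tfrac1{12}\Phi^4\big[\kappa^2+O((1+|\lambda|)t)\big].\tag{14}$$

Suppose that the model is correct at two distinct non-zero values $\lambda_1,\lambda_2$. By (12), $S_1-\lambda_iR_{\lambda_i}\to0$ for both, and so $\lambda_1R_{\lambda_1}-\lambda_2R_{\lambda_2}\to0$. By (14) this difference is $\frac1{12}\Phi^4[(\lambda_1-\lambda_2)\kappa^2+O(t)]$, which does not tend to zero if $t$ is small. ∎

*Proof of Theorem 1(c).* The mechanism is the Zeno effect of a strong coupling [15]. We may take $\lambda>0$, replacing $B$ by $-B$ if necessary. Fix $\sigma>0$. Divide $(0,t)$ into intervals on which $y(s)=\lambda\Phi(s)$ increases by $\sigma$, and one remainder on which it increases by less. Since $f>0$, the largest length $\tau$ tends to zero as $\lambda\to\infty$.

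Put $X_y=e^{iyB}B'e^{-iyB}$. For $0\le y\le\sigma$ we have $\|[\Omega,X_y]\|\le\|B''\|+2\sigma\|B'\|_4^2\le K$. Consider an interval that starts at $a$, and let $U(r,a)$ be the propagator from $a$ to $r$. For $a\le r\le s$ within the interval,

$$\frac d{dr}\,U(r,a)^\dagger X_{y(s)-y(r)}U(r,a)=U(r,a)^\dagger\,i[\Omega,X_{y(s)-y(r)}]\,U(r,a),$$

because the terms proportional to $\lambda$ cancel. Hence $U(s,a)^\dagger B'U(s,a)$ is within $K\tau$ of $X_{y(s)-y(a)}$.

Each complete interval therefore contributes to the integral in (11) a term of norm at most $(\sigma/\lambda)(\|\Xi\|+K\tau)$, where $\Xi=\sigma^{-1}\int_0^\sigma X_y\,dy$. Summing over the intervals,

$$\sqrt{S(t)}\le\Phi(t)\,\|\Xi\|+o(1).$$

In the eigenbasis of $B$, the averaging that defines $\Xi$ multiplies each squared modulus of an element of $B'$ by

$$\frac{2(1-\cos z)}{z^2}\le1-\frac{z^2}{12}+\frac{z^4}{360},$$

where $z$ is $\sigma$ times the difference of the two eigenvalues. Thus

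$$\|\Xi\|^2\le\|B'\|^2-\frac{\sigma^2\kappa^2}{12}+\frac{\sigma^4L^2}{360}.$$

Since $\|B'\|\to v$, the choice $\sigma^2=15\kappa_0^2/L^2$ gives (7). ∎

These failures are not caused by the edges of the window. Suppose that our matrix is a block of one that obeys the bounds in (3) on a larger window, and that only the initial states are confined to the block, as in [4]. An element leading out of the block either has frequency above a cutoff $\omega_*$, or starts from one of the $o(N)$ levels within $\hbar\omega_*$ of an edge. Letting $\omega_*\to\infty$ after $\hbar\to0$, we see from (3) and Hölder's inequality that this part of the matrix and its derivatives vanish in every norm $\|\cdot\|_p$.

At bounded $\lambda$, Duhamel's formula then shows that $S(t)$ changes by $o(1)$. In the proof of (c), Hölder's inequality replaces $\|\Xi\|$ by $\|\Xi\|+Kp_{\rm out}^{1/4}+o(1)$, where $p_{\rm out}$ is the largest probability to be outside the block up to time $t$. Since $\delta E\le K|\delta x|t$, Chebyshev's inequality gives $\limsup p_{\rm out}\to0$ as $t\to0$ for bounded $\delta x$. The deficit in the ballistic velocity remains.

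*Proof of Theorem 2.* We prove a deterministic statement [16]. For all integers $q,M\ge2$ there is a set $\mathcal C$, depending only on $q$, $M$ and the levels, with

$$\ln|\mathcal C|\le10^5q^5\,\mathcal P(2\pi/M)+K_{q,M}N\ln N,\tag{15}$$

such that every Hermitian $B$ satisfies

$$\min_{Z\in\mathcal C}|B-Z|\le\frac1q\Big(1+2\pi|B|+|B|_4^2+|B'|+\frac12\sum_{l=1}^M\big|[B,B(l/q)]\big|\Big).\tag{16}$$

To deduce the theorem, take $M=q^6$. For fixed $q$ and small $\hbar$, (8) gives $\ln|\mathcal C|\le KNb/q$. Theorem 1(a) shows that the root mean square distance is at most $K/q$. Letting $q\to\infty$ slowly yields (9).

The construction has three steps. We measure $B$ at $M$ times, rebuild $B$ from the outcomes, and then keep only a small random sample of the data.

*Step 1.* Let $B_l=B(l/q)$. Let $h(y)$ be $y$ clipped to $[-q,q]$, and put

$$g_\pm(y)=\Big[\frac12\Big(1\pm\frac{h(y)}{2q}\Big)\Big]^{1/2}.$$

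These functions have Lipschitz constant at most $1/(4q)$. For $\xi\in\{\pm1\}^M$ define the positive matrices

$$\Gamma_\xi=g_{\xi_1}(B_1)\cdots g_{\xi_M}(B_M)^2\cdots g_{\xi_1}(B_1),\qquad\sum_\xi\Gamma_\xi=1 .$$

With $\Psi_j(X)=\sum_\pm g_\pm(B_j)Xg_\pm(B_j)$, we have

$$Y_l\equiv2q\sum_\xi\xi_l\Gamma_\xi=\Psi_1\cdots\Psi_{l-1}\big(h(B_l)\big).$$

In the eigenbasis of $B_j$ one sees that $\Psi_j$ is a contraction, and that $|[g(B_j),X]|\le{\rm Lip}(g)\,|[B_j,X]|$ for any Lipschitz function $g$. In particular $|\Psi_j(X)-X|\le|[B_j,X]|/(2q)$. Telescoping, and using $|y-h(y)|\le y^2/q$, we get

$$|B_l-Y_l|\le\frac{|B|_4^2}{q}+\frac1{2q}\sum_{j<l}|[B_j,B_l]| .\tag{17}$$

*Step 2.* Let $w=2\pi/M$. Let $\Pi_j$ project on the $N_j$ levels with $jw\le\omega_n<(j+1)w$, ignoring empty bins. Put

$$\tilde\Omega=\sum_jjw\,\Pi_j,\qquad Y=\frac1M\sum_{l=1}^Me^{-i\tilde\Omega l/q}\,Y_l\,e^{i\tilde\Omega l/q}.$$

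Replacing $\Omega$ by $\tilde\Omega$ changes the phase of each matrix element by at most $2\pi/q$. So $|B-Y|$ is at most $2\pi|B|/q$ plus the largest of the errors (17).

Obtain $\hat Y$ from $Y$ by deleting the blocks $\Pi_jY\Pi_k$ with $|j-k|\ge qM/2$. These blocks have frequencies at least $q$, so $|B-\hat Y|\le|B-Y|+|B'|/q$. It remains to approximate $\hat Y$ within $1/q$.

Let $r=768q^5$. Using the spectral decomposition, with each term split into $r$ equal parts, write every $\Gamma_\xi$ as a sum of $rN$ terms $\psi_\alpha\psi_\alpha^\dagger$ with $\psi_\alpha^\dagger\psi_\alpha\le1/r$. The label $\alpha=(\xi,i)$ takes $n_0=2^MrN$ values. Then

$$\Pi_jY\Pi_k=\sum_\alpha c_\alpha(j-k)\,(\Pi_j\psi_\alpha)(\Pi_k\psi_\alpha)^\dagger,\qquad c_\alpha(\nu)=\frac{2q}M\sum_{l=1}^M\xi_l\,e^{-2\pi i\nu l/(qM)} .$$

The coefficients depend only on the label. By Parseval's identity,

$$\sum_{|\nu|<qM/2}|c_\alpha(\nu)|^2\le4q^3 .\tag{18}$$

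*Step 3.* Let $p_{\alpha j}$ be the least positive multiple of $1/n_0$ that is at least $\psi_\alpha^\dagger\Pi_j\psi_\alpha$. Then

$$p_{\alpha j}\le1/r,\qquad\sum_\alpha p_{\alpha j}\le N_j+1\le2N_j .\tag{19}$$

Round each of the $2N_j$ real coordinates of $\Pi_j\psi_\alpha/\sqrt{p_{\alpha j}}$, at random and without bias, to a neighboring multiple of $(2N_j)^{-1/2}$. Do this twice to obtain vectors $\chi_{\alpha j}$ and $\tilde\chi_{\alpha j}$, all roundings being independent. Each vector has length at most $2$. The number of grid vectors of such length is at most $e^{8N_j}(\sum_{z\in\mathbb Z}e^{-z^2})^{2N_j}\le e^{10N_j}$.

Draw independent $u_\alpha$, uniform on $(0,1)$. Record the item $(\alpha,j,p_{\alpha j},\chi_{\alpha j},\tilde\chi_{\alpha j})$ whenever $u_\alpha<rp_{\alpha j}$. For $|j-k|<qM/2$ set

$$\Pi_jZ\Pi_k={\sum_\alpha}'\;c_\alpha(j-k)\,\frac{\sqrt{p_{\alpha j}p_{\alpha k}}}{r\min(p_{\alpha j},p_{\alpha k})}\;\chi_{\alpha j}\tilde\chi_{\alpha k}^\dagger ,$$

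where the sum is over those $\alpha$ that are recorded with both $j$ and $k$. Set the other blocks to zero.

The matrix $Z$ is determined by the record, and its mean is $\hat Y$. Different $\alpha$ contribute independently. By (18) and (19), the mean of $|Z-\hat Y|^2$ is at most

$$\frac{16}{rN}\sum_\alpha\sum_{|j-k|<qM/2}|c_\alpha(j-k)|^2\,(p_{\alpha j}+p_{\alpha k})\le\frac{256q^3}{r}=\frac1{3q^2}.$$

Assign to an item in bin $j$ the cost $20N_j+\ln(n_0^2N)$. By (19), the mean total cost is at most $\Lambda/3$, where

$$\Lambda=120\,r\sum_jN_j^2+6rN\ln(n_0^2N).$$

By Markov's inequality, some outcome has both $|Z-\hat Y|\le1/q$ and total cost at most $\Lambda$.

Let $\mathcal C$ consist of the matrices built from all records of cost at most $\Lambda$. This proves (16). The sum of $e^{-\rm cost}$ over all possible items is at most $1$, so

$$|\mathcal C|\le e^\Lambda\prod_{\rm items}(1+e^{-\rm cost})\le e^{\Lambda+1}.$$

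Since $\sum_jN_j^2\le\mathcal P(w)$, this proves (15). ∎

*Proof of the Corollary.* Suppose that $\kappa\to0$ along some sequence. Let $Z$ be the element of $\mathcal C$ nearest to $B$, and form $\hat{\mathbf x}$ from $Z$ as $\mathbf x$ is formed from $B$. By (9), $\ln|\mathcal C|=o(D)$ and $\mathbb E\sum_i(x_i-\hat x_i)^2=\epsilon D$ with $\epsilon\to0$.

The differential entropy of $\mathbf x$ is at most the entropy of $Z$ plus the differential entropy of $\mathbf x-\hat{\mathbf x}$. It is therefore at most $\ln|\mathcal C|+\frac D2\ln(2\pi e\epsilon)$, which falls below $-KD$ for every $K$.

If all $|x_i|\ge c$, the mean fraction of signs on which $\mathbf x$ and $\hat{\mathbf x}$ disagree is at most $\epsilon/c^2$. By subadditivity and concavity of entropy, the pattern of disagreements has entropy $o(D)$. So do the signs of $\mathbf x$.

Both forms of extensive entropy are contradicted. Hence $\liminf\kappa>0$, and Theorem 1(b,c) applies. ∎

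*Proof of Theorem 3.* We use local random rotations, as in [8]. Put $w=\sqrt{\ell/b}\to0$, and divide the levels into consecutive groups of $\ell$. The total frequency range is $N/b$, so the groups wider than $w$ contain at most $wN$ levels. Let $\Theta$ be the identity on those groups and on any incomplete last group. On every other group let it be an independent Haar unitary. Set $B=\Theta B_{\rm ex}\Theta^\dagger$.

There is a diagonal $\tilde\Omega$ that commutes with $\Theta$ and is within $w$ of $\Omega$ in operator norm. Expanding the commutators with $\Omega=\tilde\Omega+(\Omega-\tilde\Omega)$ verifies (3). Moreover $\Theta^\dagger B'\Theta=B'_{\rm ex}+O(w)$, and $\Theta^\dagger U(t)\Theta$ is within $2wt$ of the propagator for $B_{\rm ex}$, whatever the value of $\delta x$. By (11), $S(t)$ changes by $O(w)$.

For a fixed matrix $Z$, let $\varphi=|B-Z|$. The Haar average removes all off-diagonal elements, except those among the $o(N)$ unrotated levels. Therefore

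$$\mathbb E\varphi^2\ge|B_{\rm ex}|^2-|\mathbb EB|^2\ge|B_{\rm ex}-{\rm diag}\,B_{\rm ex}|^2-o(1)\ge\tfrac14|B_{\rm ex}(t)-B_{\rm ex}|^2-o(1).$$

By (4), the right side has a positive limit for small fixed $t>0$.

As a function of $\Theta$, $\varphi$ has Lipschitz constant $K/\sqrt N$ in the unnormalized Hilbert–Schmidt metric. On a product of groups $U(\ell)$, a $1$-Lipschitz function deviates from its mean by more than $z$ with probability at most $2e^{-c\ell z^2}$ [17]. Thus there is $\delta_0>0$ such that ${\rm Prob}(\varphi\le\delta_0)\le2e^{-cN\ell}$, uniformly in $Z$. A union bound over $Z\in\mathcal C$ finishes the proof. ∎

*Proof of Theorem 4.* We have

$$[B,B']_{nm}=i\sum_kB_{nk}B_{km}(2\omega_k-\omega_n-\omega_m).$$

For $n\ne m$, each term with $k\ne n,m$ is uncorrelated with all the other terms. For a given $k$ write $a_n=|B_{nk}|^2$ and $\nu_n=\omega_n-\omega_k$, with $n\neq k$. Then

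$$\kappa^2\ge\frac1N\sum_k\gamma_k,\qquad\gamma_k=\sum_{n\ne m}a_na_m(\nu_n+\nu_m)^2 .\tag{20}$$

Let $X_j=B_{\rm ex}^{(j)}$. The moments $s_j=\sum_na_n|\nu_n|^j$ are bounded uniformly in $k$, because the $X_j$ have bounded operator norms. For $j=1,2$, the vector $z_j=(s_2X_{j+2}+s_4X_j)|k\rangle$ has components

$$(i\nu_n)^j(B_{\rm ex})_{nk}\sum_ma_m\nu_m^2(\nu_m^2-\nu_n^2).$$

Two applications of the Cauchy–Schwarz inequality give

$$z_j^\dagger z_j\le s_4\sum_{n\neq m}a_na_m\nu_n^{2j}(\nu_n^2-\nu_m^2)^2\le K\gamma_k^{1/2}.$$

Put $T=X_1X_4-X_2X_3$, and let $\theta_k$ be the length of $T|k\rangle$. Direct substitution shows that

$$s_2\,T|k\rangle=X_1z_2-X_2z_1-s_4[X_1,X_2]|k\rangle .$$

Also $\theta_k^2\le K(s_6+s_8)\le Ks_2^{1/2}$, so that $\theta_k^5\le Ks_2\theta_k$. Averaging over $k$, and using Jensen's inequality and (20), we find

$$|T|^5\le K\big(\kappa^{1/2}+|[X_1,X_2]|\big).$$

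By (4), the commutator tends to zero, and $|T|^2$ tends to the shell average of $(F^{(1)}F^{(4)}-F^{(2)}F^{(3)})^2$. This is the square of a non-zero polynomial, so its average is positive. Hence $\liminf\kappa>0$.

For the 2DW, take the trajectory $Q_1=Q_2=t+O(t^3)$. Along it $F=t^4+O(t^6)$, and the polynomial equals $-192\,t^3+O(t^5)$. So it is not identically zero.

It remains to exclude an exceptional $\lambda$. The integrand of $S_1$ is $\mathbb E\,{\rm tr}\,B(u)[B'(s),B'(s')]$. Terms with three distinct indices average to zero, and $B'$ has no diagonal. What is left is ${\rm tr}\,({\rm diag}\,B_{\rm ex})[B'_{\rm ex}(s),B'_{\rm ex}(s')]$, which tends to zero by (4). Equations (12) and (14) now give (10).

If $\delta x/\hbar\not\to0$, there is a subsequence on which either $\lambda$ has a finite non-zero limit or $|\lambda|\to\infty$. Failure follows from (10) in the first case and from (7) in the second. The converse was noted after (12). ∎

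Our statements concern the limit $\hbar\to0$ at a fixed number of freedoms. They establish an error of order one over an $\hbar$-independent initial time interval, and do not determine the long-time absorption rate. Within this setting they answer how random an effective model may be. The eigenstates can be mixed at random over any energy range $o(\hbar)$ without changing the spreading. A fixed positive entropy per element of the band, however small and however correlated, destroys the correspondence with the classical dynamics.

---

[1] M. Feingold and A. Peres, Phys. Rev. A **34**, 591 (1986).

[2] E. Wigner, Ann. Math. **62**, 548 (1955); **65**, 203 (1957).

[3] D. Cohen, F. M. Izrailev and T. Kottos, Phys. Rev. Lett. **84**, 2052 (2000).

[4] T. Kottos and D. Cohen, Phys. Rev. E **64**, 065202(R) (2001).

[5] D. Cohen and T. Kottos, Phys. Rev. Lett. **85**, 4839 (2000); J. Phys. A **36**, 10151 (2003).

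[6] M. Hiller, D. Cohen, T. Geisel and T. Kottos, Ann. Phys. **321**, 1025 (2006), arXiv:cond-mat/0506300.

[7] P. V. Elyutin, JETP **102**, 182 (2006); P. V. Elyutin and A. N. Rubtsov, arXiv:nlin/0612062. The latter measures sign correlations by a sum over closed four-step paths, a quantity related to our $\kappa^2$.

[8] L. Foini and J. Kurchan, Phys. Rev. E **99**, 042139 (2019); S. Pappalardi, L. Foini and J. Kurchan, Phys. Rev. Lett. **129**, 170603 (2022).

[9] M. Brenes, S. Pappalardi, M. T. Mitchison, J. Goold and A. Silva, arXiv:2103.01161. For numerical comparisons with sign-randomized observables see J. Richter, A. Dymarsky, R. Steinigeweg and J. Gemmer, Phys. Rev. E **102**, 042127 (2020), and *Eigenstate thermalization and the emergence of random-matrix universality in observables: From few-body to many-body quantum systems*, arXiv:2612.46023.

[10] D. L. Jafferis, D. K. Kolchmeyer, B. Mukhametzhanov and J. Sonner, Phys. Rev. X **13**, 031033 (2023).

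[11] M. Zworski, *Semiclassical Analysis* (AMS, 2012). In (4) the sharp window is approximated by smooth functions of $\mathcal H_0$. By Weyl's law the error in the normalized trace is arbitrarily small.

[12] F. Lust-Piquard, C. R. Acad. Sci. Paris **303**, 289 (1986); A. Buchholz, Math. Ann. **319**, 1 (2001). For independent signs $\epsilon_i$, Hermitian $A_i$ and $p\ge2$, one has $\|\sum\epsilon_iA_i\|_p\le K_p|(\sum A_i^2)^{1/2}|_p$.

[13] V. Petkov and D. Robert, Commun. Partial Differ. Equ. **10**, 365 (1985); M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge, 1999), Chaps. 10 and 11.

[14] Equation (13) uses, in quantitative form, the familiar fact that $[B,[B,X]]=0$ implies $[B,X]=0$ for Hermitian $B$.

[15] P. Facchi and S. Pascazio, Phys. Rev. Lett. **89**, 080401 (2002).

[16] The sampling in Step 3 adapts Maurey's empirical method; see G. Pisier, *Remarques sur un résultat non publié de B. Maurey*, Séminaire d'Analyse Fonctionnelle (1980–81). For full matrices, the idea that commutative structure limits the number of matrix approximants comes from free entropy theory: D. Voiculescu, Geom. Funct. Anal. **6**, 172 (1996); K. Jung, arXiv:math/0112039.

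[17] E. Meckes and M. Meckes, Electron. Commun. Probab. **18**, no. 78 (2013).
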